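\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{\bf Dynamical fluctuations in the spherical spin glass\\ with an exact constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compute the four-time correlation and response functions of the $p=2$
spherical spin glass in the aging regime, at any $T<T_c$, with the constraint
enforced on every thermal history. The results are proved for all ages
$1\ll t\lesssim N^{2/3}$. For $t\ll N^{2/3}$ we obtain the scaling functions in
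closed form. The fluctuations of the Lagrange multiplier enter at leading order
and reverse the sign of the second-order response. The four-point
fluctuation-dissipation ratio decays as $t^{-1/2}$, with an explicit amplitude
that differs from the two-point one. For $t\sim N^{2/3}$, where the $1/N$
expansion fails, we find a non-Gaussian limit built on the Airy point process.
The proof also covers the spherical ferromagnet in every dimension $d>2$.
\end{abstract}

\section{Introduction}

For infinite $N$, the Langevin dynamics of the spherical $p=2$ spin glass is one
of the best understood examples of aging. Its correlation and response
functions were found by Cugliandolo and Dean \cite{CD}, and aging was proved by
Ben Arous, Dembo and Guionnet \cite{BDG}. Much less is known about the
fluctuations around this solution in the low temperature phase.

Campellone, Parisi and Ranieri \cite{CPR} computed three four-time functions at
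order $1/N$. They found fluctuation-dissipation (FDT) relations among them,
violated in the aging regime by a factor $X\propto t^{-1/2}$. In their
calculation the Lagrange multiplier is deterministic, so the spins are Gaussian
and lie on the sphere only on average. The same is true of the study of
coarsening fluctuations in \cite{CCY}. But the length of the spin vector then
fluctuates as much as the quantities being measured.

Later work has gone beyond this in two directions. Annibale and Sollich
\cite{AS1,AS2} included the fluctuations of the multiplier, to first order, for
the spherical ferromagnet at and above $T_c$. They point out that their
expansion does not reach $T<T_c$. Fyodorov, Perret and Schehr \cite{FPS},
followed by \cite{BPCS,Yu}, studied the finite spin glass at $T=0$, where the
motion is deterministic, and found a crossover at $t\sim N^{2/3}$. The
corresponding time for the ferromagnet appears in \cite{FZ}. A random limit on
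the scale $N^{2/3}$ has also been announced for the Ising model of Sherrington
and Kirkpatrick at its critical point \cite{OAI}.

Here we treat the exact constraint at every $T<T_c$, for ages that may grow with
$N$ up to and including the crossover. We prove that the three functions of
\cite{CPR} are asymptotic to their zero temperature values multiplied by $q^2$,
$q$ and $1$, where $q$ is the Edwards--Anderson parameter; see (\ref{main}). We
then evaluate them in (\ref{Om})--(\ref{edge}), and obtain the
fluctuation-dissipation ratios in (\ref{X}).

That temperature should be irrelevant to coarsening is an old idea \cite{Bray}.
In the Gaussian theory it is realized by splitting the field into a condensate
and a thermal part \cite{CLZ}. Our task is to establish it for the fluctuations
of the constrained model, whose dynamics is not Gaussian.

\section{The Statics}

The Hamiltonian is
\begin{equation}
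H=-\tfrac12\, s\cdot Js-h\cdot s,\qquad |s|^2=N .
\end{equation}
For the spin glass, $J$ belongs to the Gaussian orthogonal ensemble (GOE),
diagonal included, with off-diagonal variance $1/N$. Let
$\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $J$. We work in its eigenbasis and
put
\[
A=\mu_1-J,\qquad \ep_\al=\mu_1-\mu_\al\ge0,\qquad
f(\tau)=\frac1N\sum_\al e^{-\ep_\al\tau}.
\]
We shall use only three properties of the spectrum. There are constants $\nu>1$
and $\kappa,C_0>0$ such that, as $N\to\infty$:
\begin{itemize}
\item[(S1)] $(\al-1)/C_0\le N\ep_\al^\nu\le C_0\,\al$ for all $\al$;
\item[(S2)] $f(\tau)\to f_\infty(\tau)$ for fixed $\tau$, and
$\tau^\nu f(\tau)\to\kappa$ whenever $1\ll\tau\ll N^{1/\nu}$;
\item[(S3)] $N^{1/\nu}\ep_\al\to e_\al$ for fixed $\al$.
\end{itemize}
The ferromagnet on a periodic cubic lattice in $d>2$ satisfies them with
$\nu=d/2$, $\kappa=(4\pi)^{-d/2}$ and
$(e_\al)=(4\pi^2|m|^2)_{m\in\mathbb Z^d}$. For the spin glass
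\begin{equation}
\nu=3/2,\qquad \kappa=1/\sqrt{4\pi},\qquad e_\al=a_1-a_\al ,
\label{goe}
\end{equation}
where $a_1>a_2>\dots$ is the Airy$_1$ point process, the joint limit in law of
the $N^{2/3}(\mu_\al-2)$ \cite{RRV}.

To justify (\ref{goe}), let $\cN(x)$ count the eigenvalues above $x$, and let
$\bar\cN(x)$ be its semicircle value. In the unitary ensemble the mean of $\cN$
is $\bar\cN+O(1)$ uniformly in $x$ \cite{GT}. Its variance is at most its mean,
the process being determinantal. Every second point of the union of independent
GOE spectra of sizes $N$ and $N+1$, with equal entry variances, forms a spectrum
of the unitary ensemble \cite{FR}. Combining this with Cauchy interlacing, as in
\cite{OR}, we get for the GOE
\[
\mathbb E(\cN-\bar\cN)^2\le C(1+\bar\cN).
\]
Chebyshev's inequality along a geometric sequence of values of $\bar\cN$, and
monotonicity in between, then give for every $\eta>0$
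\[
\mathbb P\Big(\sup_{\al\ge K}|\bar\cN(\mu_\al)/\al-1|>\eta\Big)\le C_\eta/K .
\]
By Skorokhod's representation we may assume, along subsequences, that these
suprema, the $N^{2/3}(\mu_\al-2)$ and $\mu_N$ converge almost surely. Since
$\bar\cN(2-\ep)\sim\frac{2}{3\pi}N\ep^{3/2}$ for small $\ep$, properties
(S1)--(S3) follow, with a random $C_0$. For the spin glass, the limits below
therefore hold in probability over $J$ when they do not involve the $e_\al$, and
in law when they do.

From now on the sample is fixed, and all times are at most
$\tau_*=MN^{1/\nu}$, with $M$ an arbitrary constant. Comparing the sum with an
integral, (S1) gives
\begin{equation}
f(\tau)\asymp\psi(\tau):=(1+\tau)^{-\nu},\qquad N\psi(\tau)\gtrsim1 .
\end{equation}
The critical temperature is given by $1/T_c=\int_0^\infty f_\infty$, and equals
$1$ for the spin glass \cite{KTJ}. We fix $0\le T<T_c$ and set $q=1-T/T_c$. By
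dominated convergence,
\begin{equation}
\theta:=2T\int_0^{\tau_*}f(2\tau)\,d\tau\longrightarrow T/T_c<1 .
\label{theta}
\end{equation}

\section{The Mean Field Dynamics}

With the multiplier adjusted on each history, the Langevin equation reads, in
It\^o form,
\begin{equation}
ds=P\big[(Js+h)\,d\tau+\sqrt{2T}\,dB\big]-T\,\frac{N-1}{N}\,s\,d\tau,
\qquad P=1-ss^{\mathsf T}/N .
\label{lang}
\end{equation}
Here $B$ is a standard Brownian motion, and $s(0)$ is uniform on the sphere. We
write $\la\cdot\ra$ for the average over both.

We represent $s$ as the direction of a homogeneous diffusion, a device familiar
from stochastic stability theory \cite{Kh}. Let $y(0)$ be a standard Gaussian
vector and
\begin{equation}
dy=-Ay\,d\tau+r\,\big(h\,d\tau+\sqrt{2T}\,dB\big),\qquad r=|y|/\sqrt N .
\label{y}
\end{equation}
The process never vanishes, because $\log r$ has bounded drift and diffusion
coefficients. The map $y\mapsto y/r$ has differential $P/r$ and Laplacian
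$-(N-1)y/(Nr^3)$. Hence $s=y/r$ solves (\ref{lang}) exactly. We set $h=0$ except
when taking derivatives.

The advantage of (\ref{y}) is that its second moments obey the mean field
equations at every $N$. For $\Gamma=\la r^2\ra$ and $w_\al=\la y_\al^2\ra$,
\begin{align}
w_\al(\tau)&=e^{-2\ep_\al\tau}+2T\int_0^\tau e^{-2\ep_\al(\tau-u)}\Gamma(u)\,du,
\label{w}\\
\Gamma(\tau)&=f(2\tau)+2T\int_0^\tau f(2\tau-2u)\,\Gamma(u)\,du .
\label{volt}
\end{align}
The conditional mean of $r^2$, given the past up to a time $u$, obeys
(\ref{volt}) from that time on, with source
$N^{-1}\sum_\al e^{-2\ep_\al(\tau-u)}y_\al(u)^2$. The resolvent kernel of
(\ref{volt}) is $2T\Gamma$, so this conditional mean is
$N^{-1}\sum_\al w_\al(\tau-u)y_\al(u)^2$. It is a martingale in $u$, and It\^o's
formula gives
\begin{equation}
|y(\tau)|^2=\sum_\al w_\al(\tau-u)\,y_\al(u)^2
+2\sqrt{2T}\sum_\al\int_u^\tau w_\al(\tau-v)\,r\,y_\al\,dB_\al(v).
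\label{mart}
\end{equation}
In particular,
\begin{equation}
\sum_\al w_\al(\tau-u)\,w_\al(u)=N\Gamma(\tau).
\label{semi}
\end{equation}

By (\ref{theta}), $\int_0^{\tau_*}\Gamma$ is bounded, and so are the $w_\al$.
Splitting the integral in (\ref{volt}) at $u=(1-\eta)\tau$ gives
$\sup(\Gamma/\psi)\le C_\eta+\theta(1-\eta)^{-\nu}\sup(\Gamma/\psi)$. We take
$\eta$ small and use $\Gamma(\tau)\ge f(2\tau)$ to conclude that
$\Gamma\asymp\psi$.

At fixed times $\Gamma$ tends to the solution $\Gamma_\infty$ of (\ref{volt})
with $f_\infty$ in place of $f$. Up to an exponential factor this is the
function found in \cite{CD}. Integrating its equation gives
$1+2T\int_0^\infty\Gamma_\infty=1/q$. Since
$0\le e^{-2\ep(\tau-u)}-e^{-2\ep\tau}\le\min(1,u/(\tau-u))$, dominated
convergence in (\ref{w}) yields
\begin{equation}
\sup_\al\big|w_\al(\tau)-q^{-1}e^{-2\ep_\al\tau}\big|\to0
\qquad(N,\tau\to\infty).
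\label{wlim}
\end{equation}

We also need to know how closely $r^2$ follows $\Gamma$. Let
$\|X\|_p=\la|X|^p\ra^{1/p}$, where $|\cdot|$ is the Euclidean or
Hilbert--Schmidt norm. For random $X$, the symbols $X=O(b)$ and $X=o(b)$ refer to
$\|X\|_p$ for every fixed $p\ge2$. By H\"older's inequality they can be
multiplied freely. We estimate stochastic integrals by the
Burkholder--Davis--Gundy and Minkowski inequalities,
\begin{equation}
\Big\|\sum_\al\int b_\al\,dB_\al\Big\|_p^2
\le C_p\int\Big\|\Big(\sum_\al|b_\al|^2\Big)^{1/2}\Big\|_p^2\,dv
\le C_p\int\sum_\al\|b_\al\|_p^2\,dv .
\label{bdg}
\end{equation}
The $b_\al$ may be vectors, and $C_p$ does not depend on any dimension. The
analogous bound holds for sums of independent centred variables. We claim that,
uniformly for $\tau\le\tau_*$,
\begin{equation}
y_\al=O(1),\qquad r^2=O(\psi),\qquad r^2-\Gamma=O\big(\sqrt{\psi/N}\big),
\qquad r^{-2}=O(1/\psi).
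\label{mom}
\end{equation}

Let $m(\tau)=\sup_{u\le\tau}\|r^2(u)\|_p/\Gamma(u)$, which is finite because the
coefficients of (\ref{y}) grow linearly. The integral form of (\ref{y}) gives
$\|y_\al\|_{2p}^2\lesssim m\,w_\al$. Using (\ref{mart}) with $u=0$, then
$w_\al\lesssim1$ and (\ref{semi}), we find
\[
\|r^2(\tau)-\Gamma(\tau)\|_p^2\lesssim
\frac{\Gamma(\tau)}N\Big(1+\int_0^\tau m^2\,\Gamma\,du\Big).
\]
Since $N\Gamma\gtrsim1$, this implies $m(\tau)^2\lesssim1+\int_0^\tau m^2\Gamma$.
Gronwall's lemma bounds $m$, and the first three claims follow.

For the last claim, take $k=\lceil\max(4p,N\psi(\tau))\rceil$, so that
$\ep_k\tau\lesssim1$ by (S1). The vector
$Y(u)=e^{\ep_ku}(y_1,\dots,y_k)$ has isotropic noise and a drift with
non-negative radial component. The function $|Y|^{-2p}$ is superharmonic in
dimension $k\ge2p+2$, so it is a positive supermartingale. Therefore
$\la|Y(\tau)|^{-2p}\ra\le\la|Y(0)|^{-2p}\ra\lesssim k^{-p}$. As
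$Nr^2\gtrsim|Y|^2$, this completes the proof of (\ref{mom}).

\section{Dynamical Fluctuations}

Write $\hat C_{ij}=s(t_i)\cdot s(t_j)/N$, and let $C_{ij}$ be its average at
$h=0$. The four-time functions are
\begin{align}
\omega&=\la\hat C_{12}\hat C_{34}\ra-C_{12}C_{34},\\
\lambda&=\frac1N\sum_\al\frac{\delta}{\delta h_\al(t_4)}
\big\la(\hat C_{12}-C_{12})\,s_\al(t_3)\big\ra,\\
\gamma&=\frac1N\sum_\al
\frac{\delta^2\la\hat C_{12}\ra}{\delta h_\al(t_3)\,\delta h_\al(t_4)} .
\end{align}
By Gaussian integration by parts, the functions so named in \cite{CPR} are, for
a given sample, $4\omega$, $2T\lambda$ and $4T^2\gamma$. The FDT relations
discussed there become $T\lambda=\partial\omega/\partial t_4$ and
$T\gamma=\partial\lambda/\partial t_3$.

We study the aging regime
\[
t_i=x_it,\qquad x_1>x_2>x_3>x_4>0,\qquad t=t_N\to\infty .
\]
The $x_i$ may depend on $N$ provided they tend to distinct positive limits, so
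all estimates are locally uniform in them. We put $x_\pm=x_3\pm x_4$ and
$r_i=r(t_i)$. The number of modes that have not yet relaxed is of order
\[
n=Nt^{-\nu},
\]
and we treat together the cases $n\to\infty$ and $n=1$. In both,
$t/N\lesssim t^{1-\nu}\to0$. At times of order $t$, (\ref{mom}) gives
$r^{\pm1}=O(\varrho^{\pm1})$ and $|y|=O(\sqrt n)$, where $\varrho=t^{-\nu/2}$.

\medskip\noindent{\em Overlaps.}
Because $\Gamma$ is integrable, the slow modes receive their noise at early
times. This suggests defining
\[
\eta_\al(u)=y_\al(0)+\sqrt{2T}\int_0^u\Gamma_\infty^{1/2}\,dB_\al,
\qquad \zeta_\al=\sqrt q\;\eta_\al(\infty).
\]
The $\zeta_\al$ are independent standard Gaussian variables. All our results
will be expressed through
\begin{equation}
Z(a)=\sum_\al\zeta_\al^2\,e^{-\ep_\al at},\qquad \Theta(a)=\la Z(a)\ra=Nf(at).
\end{equation}
We have $Z-\Theta=O(\sqrt n)$. Keeping only the first $k\asymp n$ terms, as
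above, shows that $1/Z=O(1/n)$.

Write $X\simeq Y$ if $X-Y$ has mean $o(n)$ and differs from its mean by
$o(\sqrt n)$. The basic estimate is that, for $\tau\asymp t$ and bounded
deterministic weights $\varphi_\al\ge0$ with $\sum_\al\varphi_\al\lesssim n$,
\begin{equation}
\sum_\al\varphi_\al\,y_\al(\tau)^2\simeq
q^{-1}\sum_\al\varphi_\al\,e^{-2\ep_\al\tau}\zeta_\al^2 .
\label{basic}
\end{equation}
The means agree to $o(n)$ by (\ref{wlim}). For the centred parts we apply
It\^o's formula to $y_\al^2$ and to $\eta_\al^2$. The initial terms cancel, and
the difference of the two sides is
\begin{equation}
2T\int_0^\tau\sum_\al\varphi_\al e^{-2\ep_\al(\tau-u)}(r^2-\Gamma)\,du
+2\sqrt{2T}\sum_\al\varphi_\al\int_0^\infty d_\al\,dB_\al ,
\label{diff}
\end{equation}
where
\[
d_\al(u)=\mathbf 1_{u<\tau}\,e^{-2\ep_\al(\tau-u)}\,r\,y_\al
-e^{-2\ep_\al\tau}\,\Gamma_\infty^{1/2}\,\eta_\al .
\]
By (\ref{mom}) and $\int_0^\tau\sqrt\psi\lesssim\sqrt t$, the first term of
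(\ref{diff}) is $O(n\sqrt{t/N})=o(\sqrt n)$.

In the second term, $\sup_\al\|d_\al(u)\|_p^2\lesssim\psi(u)$. This supremum
tends to zero at fixed $u$. Indeed $r(u)\to\Gamma_\infty(u)^{1/2}$ by
(\ref{mom}),
\[
y_\al(u)-\eta_\al(u)=-\ep_\al\int_0^uy_\al\,dv
+\sqrt{2T}\int_0^u(r-\Gamma_\infty^{1/2})\,dB_\al ,
\]
and $\ep\,e^{-2\ep(\tau-u)}\to0$ uniformly in $\ep\ge0$. By (\ref{bdg}) and
dominated convergence the second term is $o(\sqrt n)$. This proves
(\ref{basic}).

It follows that
\begin{equation}
q\;y(t_i)\cdot e^{-Abt}y(t_j)\simeq Z(x_i+x_j+b),\qquad
q^2|y(t_i)|^2\simeq Z(2x_i),
\label{forms}
\end{equation}
for $t_i>t_j$ and $b\ge0$. For the first relation, propagate $y$ from $t_j$ to
$t_i$ and take $\varphi_\al=e^{-\ep_\al(bt+t_i-t_j)}$. For the second, use
(\ref{mart}) with $u=t_i/2$, take $\varphi_\al=w_\al(t_i/2)$, and apply
(\ref{wlim}) once more. In each case the stochastic integral left over is
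$O(\varrho\sqrt{tn})=o(\sqrt n)$.

We accordingly set $Q_{12}=q\,y(t_1)\cdot y(t_2)$ and $Q_{ii}=q^2|y(t_i)|^2$.
Then
\begin{equation}
Q_{ij}\simeq Z(x_i+x_j),\qquad \hat C_{12}=q\,Q_{12}/\sqrt{Q_{11}Q_{22}} .
\label{Q}
\end{equation}

\medskip\noindent{\em First-order responses.}
By (\ref{y}), a field at time $u$ acts as $r(u)\nabla$, where $\nabla$ is the
gradient with respect to $y(u)$ at fixed noise. Let $D$ and $D'$ denote this
operator at $u=t_4$ and $u=t_3$. Put $\Delta=\sum_\al D_\al D'_\al$ and
$\hat G_{34}=N^{-1}\sum_\al D_\al s_\al(t_3)$. Equation (\ref{lang}) generates a
smooth flow on a compact manifold, so we may differentiate under the average
\cite{Ku}:
\begin{equation}
N\lambda=\Cov(\hat C_{12},N\hat G_{34})+\la s(t_3)\cdot D\hat C_{12}\ra,
\qquad N\gamma=\la\Delta\hat C_{12}\ra .
\label{lg}
\end{equation}

The matrix $V(\tau)=\partial y(\tau)/\partial y(u)$ satisfies
\[
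V=e^{-A(\tau-u)}+I[\nabla r],\qquad
I[b](\tau):=\sqrt{2T}\int_u^\tau e^{-A(\tau-v)}\,dB(v)\otimes b(v).
\]
We claim that for every adapted $b$, every $p\ge2$ and large $N$,
\begin{equation}
\|I[b]\|_{2p}\le\theta'\sqrt N\,\sup_v\|b(v)\|_{2p},
\qquad\text{with a constant }\theta'<1 .
\label{contr}
\end{equation}
To see this, call the left side $X$ and the supremum $\beta$. Let $I_v$ be the
integral up to $v$, with $\tau$ held fixed. It\^o's formula writes $|I[b]|^2$ as
$2TN\int f(2\tau-2v)|b|^2dv$ plus a martingale with quadratic variation at most
$8T\int|I_v|^2|b|^2dv$. Since $\|I_v\|_{2p}\le X$, we get
$X^2\le\theta N\beta^2+C_p\sqrt t\,X\beta$. Hence
$X\le(\sqrt{\theta N}+C_p\sqrt t)\beta$, and (\ref{contr}) follows from
(\ref{theta}) and $t/N\to0$.

Let $\Xi=I[\nabla r]$. Since $\nabla r=V^{\mathsf T}y/(Nr)$, we have
$\sqrt N|\nabla r|\le1+|\Xi|$. All moments of $V$ are finite, because it solves
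a linear equation with bounded coefficients. So (\ref{contr}) closes the
inequality and gives
\begin{equation}
\nabla r=O(N^{-1/2}),\qquad \Xi=O(1),\qquad \tr(F\Xi)=O(\sqrt{t/N})=o(1).
\label{first}
\end{equation}
The last bound follows from (\ref{bdg}), for any bounded deterministic diagonal
matrix $F$.

Now let $Q=Q_{ij}$ with $t_i\ge t_j>u$, and put $a=x_i+x_j$. As in
(\ref{mart}),
\begin{equation}
Q=\sum_\al W_\al(u)\,y_\al(u)^2
+\sum_\al\int_u^{t_i}U_\al(v)\,r(v)\,y_\al(v\wedge t_j)\,dB_\al(v).
\label{Qmart}
\end{equation}
Here $W_\al(v)=q^2w_\al(t_i-v)$ if $i=j$, and otherwise
\[
W_\al(v)=q\,e^{-\ep_\al(at-2v)}+2Tq\int_v^{t_j}f(at-2v')\,w_\al(v'-v)\,dv' .
\]
The coefficients $U_\al$ are bounded. They equal $2\sqrt{2T}\,W_\al(v)$ for
$v<t_j$, and $q\sqrt{2T}\,e^{-\ep_\al(t_i-v)}$ afterwards. The last integral is
$O(t^{1-\nu})$. Together with (\ref{wlim}) this shows, in both cases, that
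\begin{equation}
W_\al(v)=q\,e^{-\ep_\al(at-2v)}+o(1)
\label{W}
\end{equation}
uniformly in $\al$ and in $v\le(u+t_j)/2$. For later $v$ we have
$e^{-2\ep_\al(v\wedge t_j-u)}\le e^{-\ep_\al(t_j-u)}$. Consequently
\[
\int_u^{t_i}\sum_\al U_\al(v)^2\,e^{-2\ep_\al(v\wedge t_j-u)}\,dv
\lesssim tn+o(1)\,N\!\int_0^{\tau_*}\!f=o(N).
\]

We now differentiate (\ref{Qmart}). By the last bound and (\ref{first}), the
gradient of the stochastic integral has squared norm at most
$o(N\varrho^2)+O(t\varrho^2)+O(tn/N)=o(n)$. The three terms come from
$r\,e^{-A(v\wedge t_j-u)}$, $r\,\Xi$ and $y\otimes\nabla r$. Thus
\begin{equation}
\nabla Q=2q\,e^{-A(at-2u)}y(u)+o(\sqrt n).
\label{gradQ}
\end{equation}
With (\ref{forms}), and $u=t_4$, this gives
\begin{gather}
y(t_3)\cdot\nabla Q=2Z(a+x_-)+o(n),\label{yQ}\\
N\hat G_{34}=\frac{r_4}{r_3}
\Big(\tr V(t_3)-\frac{y(t_3)\cdot\nabla Q_{33}}{2Q_{33}}\Big)
=\frac{r_4}{r_3}\Big(\Theta(x_-)-\frac{Z(2x_3+x_-)}{Z(2x_3)}+o(1)\Big).
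\label{G}
\end{gather}

\medskip\noindent{\em Second-order responses.}
Let $V$ and $V'$ be the tangent matrices started at $t_4$ and $t_3$. For
$\tau\ge t_3$, applying $\Delta$ to (\ref{y}) and to $Nr^2=|y|^2$ gives
\[
\Delta y=e^{-A(\tau-t_3)}Dr_3+I[\Delta r],\qquad
\Delta r=\frac{y\cdot\Delta y}{Nr}
+\frac{r_3r_4\tr(V^{\mathsf T}V')}{Nr}-\frac{Dr\cdot D'r}{r},
\]
where $I$ starts at $t_3$. By (\ref{first}),
$\tr(V^{\mathsf T}V')=Nf(2\tau-t_3-t_4)+O(1)=O(n)$. Since
$1/N\lesssim\varrho^2$, we get
$|\Delta r|\le N^{-1/2}|I[\Delta r]|+O(\varrho^3)$. Using (\ref{contr}) again,
\[
\Delta r=O(\varrho^3),\qquad \Delta y=O(\sqrt N\varrho^3).
\]
The operator norms of $V$ and $V'$ are $O(1)$. Hence
\[
\Delta(ry)=y\,\Delta r+r\,\Delta y+r_4VD'r+r_3V'Dr=O(\sqrt n\,\varrho^3),
\]
even when $r$ and $y$ are taken at different times.

We apply $\Delta$ to (\ref{Qmart}) with $u=t_3$. The stochastic integral
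contributes $O(\sqrt{tn}\,\varrho^3)=o(n\varrho^2)$. The first term contributes
$2r_3r_4\tr(WV(t_3))+2\,y(t_3)\cdot WDr_3$, where $W$ is the diagonal matrix of
the $W_\al(t_3)$. We evaluate it with (\ref{first}), (\ref{W}), (\ref{gradQ})
and (\ref{forms}). Labelling $Q_{11},Q_{12},Q_{22}$ by their values of $a$, we
obtain
\begin{align}
\Delta Q_a&=2q\,r_3r_4\Big(\Theta(a-x_+)+\frac{Z(a+x_-)}{Z(2x_3)}+o(n)\Big),
\label{DQ}\\
DQ_a\cdot D'Q_b&=4q\,r_3r_4\big(Z(a+b-x_+)+o(n)\big).
\label{DD}
\end{align}
The second line comes directly from (\ref{gradQ}) and (\ref{forms}). In both,
$q^2Nr_3r_4=\sqrt{Q_{33}Q_{44}}$.

\medskip\noindent{\em Reduction to zero temperature.}
For a function of $a$ define
\[
[F]_{ij}=F(x_i+x_j)-\tfrac12F(2x_i)-\tfrac12F(2x_j).
\]
A double bracket acts in this way on both $a$ and $b$. With $Z_i=Z(2x_i)$, let
\begin{align*}
\cC_{ij}&=\frac{Z(x_i+x_j)}{\sqrt{Z_iZ_j}},\qquad
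\cG_{34}=\sqrt{\frac{Z_4}{Z_3}}\Big(\Theta(x_-)-\frac{Z(2x_3+x_-)}{Z_3}\Big),\\
\cL&=2\,\cC_{12}\sqrt{\frac{Z_4}{Z_3}}\,\Big[\frac{Z(a+x_-)}{Z(a)}\Big]_{12},\\
\cM&=2\,\cC_{12}\sqrt{Z_3Z_4}\,\bigg\{
\Big[\frac{\Theta(a-x_+)}{Z(a)}+\frac{Z(a+x_-)}{Z(a)Z_3}
-\frac{2Z(2a-x_+)}{Z(a)^2}\Big]_{12}
+2\Big[\!\Big[\frac{Z(a+b-x_+)}{Z(a)Z(b)}\Big]\!\Big]_{12}\bigg\}.
\end{align*}
We insert (\ref{yQ})--(\ref{DD}) in the chain rule for (\ref{Q}). Only the
$Q_{ii}$ occur in denominators, and (\ref{mom}) controls them. The result is
\begin{equation}
\begin{aligned}
\hat C_{ij}&=q\,\cC_{ij}+o(1), &\qquad N\hat G_{34}&=\cG_{34}+o(n),\\
s(t_3)\cdot D\hat C_{12}&=q\,\cL+o(1), & N\Delta\hat C_{12}&=\cM+o(n),
\end{aligned}
\label{path}
\end{equation}
for $i\ne j$. At $T=0$ the error terms vanish identically. For $\zeta_\al^2=1$,
the functions $\cC$ and $\cG/N$ are those of \cite{FPS}.

Once their means are subtracted, the errors in the first line of (\ref{path})
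improve to $o(n^{-1/2})$ and $o(n^{1/2})$. For $n=1$ there is nothing to prove.
For $n\to\infty$, expand $\hat C_{ij}$ and $r_4/r_3$ to first order around the
means of the $Q$'s, and expand their counterparts around the means of the $Z$'s.
By (\ref{Q}) the linear terms agree to $o(n^{-1/2})$. The remainders are
$O(1/n)$, by the bounds on $1/Q_{ii}$ and $1/Z$. The claim for $\hat G_{34}$
then follows from (\ref{G}).

Substituting in the definition of $\omega$ and in (\ref{lg}), we reach the main
result. {\em Under (S1)--(S3), for every $T<T_c$ and
$1\ll t\lesssim N^{1/\nu}$,}
\begin{equation}
\begin{aligned}
\omega&=q^2\Cov(\cC_{12},\cC_{34})+o(1/n),\\
N\lambda&=q\,\big(\Cov(\cC_{12},\cG_{34})+\la\cL\ra\big)+o(1),\\
N^2\gamma&=\la\cM\ra+o(n).
\end{aligned}
\label{main}
\end{equation}
The averages on the right do not depend on $T$. We evaluate them in the two time
regimes.

\medskip
$\bullet$ For $1\ll t\ll N^{1/\nu}$, (S2) gives
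$\Theta(a)\sim\kappa n\,a^{-\nu}$. The variables $Z(a)/\Theta(a)$ have
covariance
\[
\frac{2\,\Theta(a+b)}{\Theta(a)\Theta(b)}\sim
\frac2{\kappa n}\Big(\frac{ab}{a+b}\Big)^\nu ,
\]
and their cumulants of order $\ell$ are $O(n^{1-\ell})$. Put
\[
c_{ij}=\Big(\frac{2\sqrt{x_ix_j}}{x_i+x_j}\Big)^\nu,\qquad
g_{34}=\frac{(x_3/x_4)^{\nu/2}}{(x_3-x_4)^\nu},\qquad
k(b)=\Big[\Big(\frac{ab}{a+b}\Big)^\nu\Big]_{12}.
\]
At leading order we recover the two-point functions $C_{ij}\to q\,c_{ij}$ and
$\la\hat G_{34}\ra\sim\kappa t^{-\nu}g_{34}$. The leading fluctuation of
$\cC_{ij}$ is $c_{ij}[Z/\Theta]_{ij}$. That of $\cG_{34}$ is
$\frac12\kappa n\,g_{34}\big(Z_4/\Theta(2x_4)-Z_3/\Theta(2x_3)\big)$. In $\cL$
and $\cM$ we may replace $Z$ by $\Theta$, and only the first term of $\cM$
survives. Therefore
\begin{align}
\frac{\kappa N}{q^2t^\nu}\,\omega&\longrightarrow
\Omega=2\,c_{12}\,c_{34}\,[k]_{34},\label{Om}\\
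\frac Nq\,\lambda&\longrightarrow
\Lambda=c_{12}\,g_{34}\,\big(2k(x_-)+k(2x_4)-k(2x_3)\big),\label{La}\\
\frac{Nt^\nu}{\kappa}\,\gamma&\longrightarrow
\Upsilon=\frac{2\,c_{12}}{(4x_3x_4)^{\nu/2}}
\Big[\Big(\frac a{a-x_+}\Big)^\nu\Big]_{12}.\label{Up}
\end{align}
Moreover the variables $\sqrt{\kappa n}\,(\hat C_{ij}-C_{ij})/q$ converge
jointly, with all their moments, to a Gaussian field with covariance $\Omega$.
This statement needs no ordering between different pairs of times.

\medskip
$\bullet$ For $t=N^{1/\nu}$, properties (S1) and (S3) and dominated convergence
allow us to replace $Z$ and $\Theta$ in (\ref{main}) by
\begin{equation}
Z(a)=\sum_{\al\ge1}\zeta_\al^2\,e^{-ae_\al},\qquad
\Theta(a)=\sum_{\al\ge1}e^{-ae_\al}.
\label{edge}
\end{equation}
The overlaps $\hat C_{ij}$ converge jointly, in law and in all moments, to
$q\,\cC_{ij}$. Their fluctuations are now of order one. They are not Gaussian,
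since $0<\cC_{ij}\le1$. In the spin glass they depend on the sample through the
Airy points (\ref{goe}).

\medskip
The table collects the leading terms for the spin glass, where $q=1-T$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|}\hline
\text{Time regime}&\omega&N\lambda&N\gamma\\ \hline
1\ll t\ll N^{2/3}&\sqrt{4\pi}\,q^2\,\Omega\;t^{3/2}/N&q\,\Lambda&
\Upsilon\,t^{-3/2}/\sqrt{4\pi}\\ \hline
t=N^{2/3}&q^2\Cov(\cC_{12},\cC_{34})&
q\big(\Cov(\cC_{12},\cG_{34})+\la\cL\ra\big)&\la\cM\ra/N\\ \hline
\end{array}
\]

The powers of $t$ in the first row are those of \cite{CPR}, but the scaling
functions are different. The Wick contractions of the Gaussian theory correspond
to keeping only the first term of each bracket, and dropping
$k(2x_4)-k(2x_3)$. The remaining terms are due to the fluctuating multiplier,
and they are of the same order.

The effect is clearest for $\gamma$, which is positive in the Gaussian theory.
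The function $(a/(a-x_+))^\nu$ is strictly convex for $a>x_+$, so
\begin{equation}
\Upsilon<0\qquad\text{for all }x_1>x_2>x_3>x_4>0 .
\end{equation}

We finally turn to the FDT relations. We define the ratio
$X=T\lambda/\partial_{t_4}\omega$ in the usual way, as the slope of integrated
response against correlation. That is, we divide $T\int\lambda\,dt_4$ over a
window of $x_4$ by the increment of $\omega$, take the large-$N$ asymptotics,
and then shrink the window. We define $X'=T\gamma/\partial_{t_3}\lambda$ and the
two-point ratio $X^{(2)}$ likewise. For $1\ll t\ll N^{1/\nu}$, wherever the
denominators do not vanish,
\begin{equation}
\big(X,\;X',\;X^{(2)}\big)\sim\frac{\kappa T}{q}\,t^{1-\nu}
\Big(\frac{\Lambda}{\partial_{x_4}\Omega},\;
\frac{\Upsilon}{\partial_{x_3}\Lambda},\;
\frac{g_{34}}{\partial_{x_4}c_{34}}\Big).
\label{X}
\end{equation}
For the spin glass the prefactor is $T/\big((1-T)\sqrt{4\pi t}\,\big)$.

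Since $\partial_{x_4}\log c_{34}=\nu x_-/(2x_4x_+)$, for $T>0$ we have
\begin{equation}
\frac{X}{X^{(2)}}\longrightarrow
\frac{2k(x_-)+k(2x_4)-k(2x_3)}
{2[k]_{34}+\dfrac{4x_4x_+}{\nu x_-}\big(k'(x_+)-k'(2x_4)\big)} .
\label{ratio}
\end{equation}
This function does not depend on the temperature. As $x_4\to0$, its numerator
and denominator both tend to $2k(x_3)-k(2x_3)$. As $x_4\to x_3$, the numerator
vanishes and the denominator tends to $8x_3^2k''(2x_3)/\nu$.

The function $k$ is analytic for $b>0$, and behaves as
$-\nu[1/a]_{12}\,b^{\nu+1}$ at small $b$, with $[1/a]_{12}\neq0$. So, for given
$x_1$ and $x_2$, the quantities $2k(x_3)-k(2x_3)$ and $k''(2x_3)$ vanish only at
isolated values of $x_3$. Away from these values, (\ref{ratio}) tends to $1$ as
$x_4\to0$ and to $0$ as $x_4\to x_3$. No single ratio can therefore describe
both the two-point and the four-point functions.

\section{Conclusions}

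We have determined the four-time functions of the exactly constrained spherical
model in the aging regime, for every $T<T_c$ and all ages up to the finite-size
crossover. The thermal noise enters only through powers of $q$. The exponent
$1/2$ found in \cite{CPR} for the violation of the FDT survives the exact
constraint. The scaling functions change, however, as does the sign of
$\gamma$, and the four-point ratio differs from the two-point one. The same
formulas, with $\nu=d/2$, describe the low temperature phase of the ferromagnet,
which the expansion of \cite{AS2} could not reach.

Our statements concern a fixed sample and times separated by a finite fraction
of the age. We have not treated the sectors of \cite{CPR} in which some time
differences stay finite, which need finer estimates than (\ref{wlim}). Nor have
we treated the critical point, where (\ref{theta}) fails, or the activated
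reversals that occur long after $N^{2/3}$. The representation (\ref{y}) is exact
in all these cases and may serve as a starting point for them.

\end{document}
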